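\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cl}{\mathbb{C}\ell_1}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\CW}{\mathcal{CW}^{\rm fin}_D}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\homgr}{\hom_{\rm gr}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\colim}{colim}

\begin{document}

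\title[Higher twisted $K$-homology]{A direct comparison of topological
and analytic higher twisted $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pennig proved that, for a bundle of stabilized strongly self-absorbing
$C^*$-algebras over a finite CW-complex, analytic twisted $K$-homology
agrees with the homotopy groups of the Thom spectrum of the inverse twist.
We give a short proof. The isomorphism is induced by evaluating sections at
points, and it is checked one cell at a time. The argument uses no bordism,
Poincar\'e duality, index theory or $\infty$-categories, and it removes the
UCT hypothesis from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Twisted $K$-theory, which goes back to Donovan and Karoubi \cite{DK} and to
Rosenberg \cite{Ros}, has two descriptions. In operator algebra a twist over
$X$ is a bundle of $C^*$-algebras, and one studies its algebra of sections.
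In homotopy theory a twist is a map $X \to BGL_1(KU)$, and one studies its
Thom spectrum \cite{ABGHR}. Bundles of compact operators $\K$ realize only
the twists in $H^3(X,\Z)$. Dadarlat and Pennig \cite{DP1,DP2} found that the
remaining ones, as well as the twists of localizations of $KU$, are realized
by bundles with fiber $D \otimes \K$, where $D$ is strongly self-absorbing
in the sense of Toms and Winter \cite{TW}.

The two descriptions were compared for such bundles by Pennig \cite{Pen}. In
cohomology the comparison follows quickly from Trout's picture of $K$-theory
(see Rem.~\ref{rem:cohomology}). The substantial result is the one in
homology \cite[Thm.~3.18]{Pen}. Let $\cA$ be a bundle with fiber
$D \otimes \K$ over a finite CW-complex $X$, and let $M(X)$ be the Thom
spectrum of an inverse bundle $\cA^-$. If $D$ satisfies the universal
coefficient theorem (UCT), there is a natural isomorphism
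\[
  \pi_i(M(X)) \cong KK_{-i}(C(X,\cA), D)\ .
\]
For ordinary twists over smooth manifolds this is due to Wang \cite{Wang}.

The proof in \cite{Pen} follows the strategy of Baum, Higson and Schick
\cite{BHS}. It builds a third homology theory out of framed bordism and
joins the two sides by a zig-zag of five isomorphisms. This requires twisted
Poincar\'e duality, the bordism invariance of a twisted index, and a
Mayer--Vietoris sequence obtained from $\infty$-categorical colimits. Since
then Hebestreit and Sagave \cite{HS} have made the comparison of twisted
$K$-theories multiplicative, and Bunke, Land and Pennig
\cite[Sec.~5.7]{BLP} have treated section algebras by means of the stable
$\infty$-category of $KK$-theory. To reach the theorem above from the latter
point of view, one needs that category and also a coherent identification of
the resulting local system with the bundle of spectra defining $M(X)$.

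The purpose of this note is to show that the isomorphism can be written down
directly. A point in the $n$th space of $M(X)$ consists of a point $x \in X$
and a homomorphism $\varphi \colon \Shat \to \cA^-_x \otimes W_n$, where
$\Shat$ and $W_n$ are fixed graded algebras. It therefore determines a
homomorphism
\[
  \ev_x \otimes \varphi \colon C(X,\cA) \otimes \Shat \longrightarrow
  \cA_x \otimes \cA^-_x \otimes W_n
  \cong (D \otimes \K)^{\otimes 2} \otimes W_n\ .
\]
The target does not depend on $x$, because the two bundles are inverse to
each other. Thus a sphere in $M(X)$ gives a sphere of homomorphisms, and
hence a $KK$-class. This construction commutes with suspensions and mapping
cones already on the level of homomorphisms. The five lemma then reduces the
theorem to the case of a point.

The view of $K$-homology classes as families of homomorphisms supported at
points is due to Segal \cite{Seg} in the untwisted connective case; see also
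Dadarlat and N\'emethi \cite{DN}. Homomorphisms out of $B \otimes \Shat$ and
their products are familiar from $E$-theory \cite{HG}. The spectra are those
of \cite{DEKM,DP2,Pen}. From \cite{Pen} we use only definitions.

Section~2 lists the standard facts we need, none of which involves a twist,
and proves one lemma about $D$. In Section~3 we recall the two homology
theories, construct the evaluation map, and prove that it is a natural
isomorphism for every strongly self-absorbing $D$ (Thm.~\ref{thm:main}).
Naturality has to take changes of the trivialization of $\cA \otimes \cA^-$
into account; this is explained in Rem.~\ref{rem:rho}.

\section{$K$-theory spectra}

\subsection{Graded homomorphisms and $KK$-theory}

Unless stated otherwise, $C^*$-algebras are separable and $\Z/2$-graded.
Tensor products are minimal and graded, and trivially graded tensor factors
will be moved past others without comment. We regard $KK$ as a symmetric
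monoidal category with composition $\circ$, exterior product $\otimes$ and
identities $1_B$. A homomorphism and its $KK$-class are denoted by the same
letter.

The space $\homgr(B,B')$ of graded $*$-homomorphisms carries the point-norm
topology and is pointed by $0$. A pointed map $S^m \to \homgr(B,B')$ is the
same as a homomorphism $B \to C_0(\R^m) \otimes B'$, and likewise for
homotopies. We put $I = [0,1]$ and identify $(0,1)$ with $\R$ by an
increasing homeomorphism, so that $S^1 = I/\partial I$ and
$SB = C_0((0,1)) \otimes B$.

Let $\Shat$ be $C_0(\R)$, graded by even and odd functions, and let $T$ be
its odd unbounded multiplier $t \mapsto t$. The comultiplication
$\Delta \colon \Shat \to \Shat \otimes \Shat$ is the essential homomorphism
$f \mapsto f(T \otimes 1 + 1 \otimes T)$, see \cite[Sec.~3.2]{DEKM}. Let
$s \in KK(\C,\Shat)$ be the class of the Kasparov module
$(\Shat, T(1+T^2)^{-1/2})$. For homomorphisms
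$\varphi \colon B \otimes \Shat \to B'$ and $\psi \colon \Shat \to B''$ we
define
\begin{align*}
  [\varphi] &= \varphi \circ (1_B \otimes s) \in KK(B,B')\ ,\\
  \varphi * \psi &= (\varphi \otimes \psi) \circ (\id_B \otimes \Delta)
     \colon B \otimes \Shat \to B' \otimes B''\ .
\end{align*}
Let $\Cl$ be the Clifford algebra with odd self-adjoint generator $c$,
$c^2 = 1$. We will use the following five facts.

\begin{enumerate}[(F1)]
\item \emph{Products} \cite{BJ}. The exterior product of unbounded Kasparov
modules with operators $T_1$ and $T_2$ is represented by
$T_1 \otimes 1 + 1 \otimes T_2$. Hence $\Delta \circ s = s \otimes s$, and
therefore $[\varphi * \psi] = [\varphi] \otimes [\psi]$.

\item \emph{Bott periodicity} \cite[\S 5]{Kas}. Let
$\beta \colon \Shat \to C_0(\R) \otimes \Cl$ be given by
$\beta(f)(t) = f(tc)$. Then $[\beta]$, which is Kasparov's Bott element, is
invertible. In particular, $y \mapsto 1_{C_0(\R)} \otimes y$ is an
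isomorphism $KK(B,B') \to KK(SB,SB')$.

\item \emph{Trout's theorem} \cite[Thm.~4.7]{Tro}. If $B$ is $\sigma$-unital
and has the graded compact operators $\widehat{\K}$ as a tensor factor, then
$\varphi \mapsto [\varphi]$ is a bijection
$\pi_0 \homgr(\Shat,B) \to KK(\C,B)$. This applies whenever $B$ has the
tensor factor $\Cl \otimes \K \cong \Cl \otimes \widehat{\K}$.

\item \emph{Mapping cones of algebras} \cite{CS},
\cite[Secs.~19.4, 19.5]{Bla}. For a homomorphism $r \colon B \to B'$ of
trivially graded algebras let
\[
  \Cone(r) = \{ (b,\gamma) \in B \oplus C_0((0,1],B') \mid
  \gamma(1) = r(b) \}\ .
\]
Every functor $KK(-,L)$ turns $SB \to SB' \to \Cone(r) \to B \to B'$ into an
exact sequence. If $r$ is surjective and $B'$ is nuclear, then $r$ has a
completely positive contractive section \cite{CE}, and the inclusion
$\ker(r) \to \Cone(r)$, $b \mapsto (b,0)$, is a $KK$-equivalence.

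\item \emph{Mapping cones of spectra} \cite[Thm.~7.4]{MMSS}. A spectrum $E$
is a sequence of pointed compactly generated spaces $E_n$ with maps
$\sigma \colon E_n \wedge S^1 \to E_{n+1}$, and
$\pi_i(E) = \colim_n \pi_{n+i}(E_n)$. Put $\Sigma E = S^1 \wedge E$. For
$g \colon E' \to E$ put $\Cone(g) = E \cup_g (I \wedge E')$, where $I$ is
pointed by $0$ and glued at $1$. Then $u \mapsto \id_{S^1} \wedge u$ is an
isomorphism $\pi_i(E) \to \pi_{i+1}(\Sigma E)$, and $\pi_i$ turns
$E' \to E \to \Cone(g) \to \Sigma E' \to \Sigma E$ into an exact sequence.
No assumption on basepoints is needed.
\end{enumerate}

\subsection{Strongly self-absorbing $C^*$-algebras and their spectra}

Throughout, $D$ is strongly self-absorbing as in \cite[Def.~2.1]{Pen}. That
is, $D$ is unital and separable, and there is a continuous path of unitaries
$(u_t)_{t \in [0,1)}$ in $D \otimes D$ such that the maps
$d \mapsto u_t(d \otimes 1)u_t^*$ converge pointwise, as $t \to 1$, to an
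isomorphism $D \to D \otimes D$. Such an algebra is nuclear
\cite[Sec.~1]{TW}.

Let $A = D \otimes \K$ with the trivial grading. Fix a rank one projection
$e \in \K$, let $\nu \colon \C \to A$ send $1$ to $1 \otimes e$, and write
$\nu_B = \nu \otimes \id_B \colon B \to A \otimes B$. Part (b) of the next
lemma is a form of a theorem of Dadarlat and Winter \cite[Thm.~3.4]{DW}. We
prove it by the usual argument for idempotent objects in a monoidal
category.

\begin{lemma} \label{lem:absorb}
Let $B$ be a graded $C^*$-algebra which has $D$ as a tensor factor.
\begin{enumerate}[(a)]
\item The homomorphism $\nu_B$ is a $KK$-equivalence.
\item The map $KK(\C,B) \to KK(A, A \otimes B)$, $y \mapsto 1_A \otimes y$,
is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $d \mapsto u_0(d \otimes 1)u_0^*$ is homotopic to an
isomorphism. So $d \mapsto d \otimes 1$ is a $KK$-equivalence, and after a
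flip so is $d \mapsto 1 \otimes d$. Since $\C \to \K$ is a $KK$-equivalence
too, (a) follows.

For (b), put $B' = A \otimes B$. We have
$(1_A \otimes y) \circ \nu = \nu_B \circ y$. By (a), our map therefore
becomes bijective when it is followed by
$\nu^* \colon KK(A,B') \to KK(\C,B')$, and it suffices to show that $\nu^*$
is injective. Suppose $x \circ \nu = 0$. Then
$(1_A \otimes x) \circ (1_A \otimes \nu) = 0$. As $1_A \otimes \nu$ differs
from $\nu_A$ by a flip, it is invertible, so $1_A \otimes x = 0$. Hence
$\nu_{B'} \circ x = (1_A \otimes x) \circ \nu_A = 0$, and $x = 0$ by (a).
\end{proof}

\begin{definition} \label{def:F}
Let $W_n = (\Cl \otimes A)^{\otimes n}$ and
$\eta = \beta \otimes \nu \colon \Shat \to C_0(\R) \otimes W_1$. We view
$\eta$ as a pointed family of homomorphisms $\eta_t \colon \Shat \to W_1$,
$t \in S^1$. The spectrum $F$ is given by
\[
  F_n = \homgr(\Shat, A \otimes W_n)\ , \qquad
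  \sigma(\varphi \wedge t) = \varphi * \eta_t\ .
\]
The group $\Aut(A)$ acts on $F$ through the first tensor factor. This is the
spectrum $KU^{D,{\rm mod}}_{\bullet}$ of \cite[Def.~2.3]{Pen}.
\end{definition}

\begin{remark} \label{rem:cohomology}
These facts already contain the comparison in cohomology
\cite[Thm.~2.7(c)]{Pen}, by essentially the argument given there. Let
$(X,Y)$ be a compact Hausdorff pair and $\cA \to X$ a locally trivial bundle
with fiber $A$. Let $B$ be the ($\sigma$-unital) algebra of $C_0$-sections
of its pullback to $X \cup Y \times [0,1)$. The section spaces that define
the twisted $K$-theory of $(X,Y)$ are $\homgr(\Shat, B \otimes W_n)$. For
$n \geq 1$ their homotopy groups are
$KK(\C, C_0(\R^m) \otimes B \otimes W_n)$ by (F3). By (F1) the structure
maps act as $- \otimes [\eta]$, which is bijective by (F2) and
Lem.~\ref{lem:absorb}(a). The twisted $K$-groups are therefore
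$K_*(A \otimes B)$. Finally, $\nu_B$ induces an isomorphism
$K_*(B) \cong K_*(A \otimes B)$. For trivial $\cA$ this follows from
Lem.~\ref{lem:absorb}(a), and in general from a Mayer--Vietoris induction
over a finite closed trivializing cover of $X$.
\end{remark}

\section{Twisted $K$-homology}

\subsection{Thom spectra and section algebras} \label{sec:theories}

Let $Q = A \otimes A$. An object of the category $\CW$ of
\cite[Def.~3.8]{Pen} is a finite CW-complex $X$ with two principal
$\Aut(A)$-bundles $\Pb$ and $\Pb^-$, given by classifying maps, and a
trivialization $\tau$ of their tensor product. In terms of the associated
bundles $\cA$ and $\cA^-$ with fiber $A$, the trivialization is a continuous
family of isomorphisms $\tau_x \colon \cA_x \otimes \cA^-_x \to Q$. A
morphism $X \to X'$ consists of a continuous map $\kappa \colon X \to X'$,
continuous families of isomorphisms
$\hat\kappa_x \colon \cA_x \to \cA'_{\kappa(x)}$ and
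$\hat\kappa^-_x \colon \cA^-_x \to \cA'^{\,-}_{\kappa(x)}$, and a change of
trivialization $\rho \colon X \to \Aut(Q)$ such that
\begin{equation} \label{eqn:morphism}
  \tau'_{\kappa(x)} \circ (\hat\kappa_x \otimes \hat\kappa^-_x)
  = \rho_x \circ \tau_x\ .
\end{equation}

\begin{definition} \label{def:theories}
Let $\cF_n(X) = \Pb^- \times_{\Aut(A)} F_n$. Its points are the pairs
$(x,\varphi)$ with $x \in X$ and
$\varphi \in \homgr(\Shat, \cA^-_x \otimes W_n)$. Collapsing the zero
sections gives the spaces $M_n(X)$ of the \emph{Thom spectrum} $M(X)$, with
$M(\emptyset) = *$. Let $\Gamma(X) = C(X,\cA)$ be the section algebra.
Following \cite[Sec.~3]{Pen}, \emph{topological} and \emph{analytic twisted
$K$-homology} are
\[
  K_i^{\Pb^-,{\rm top}}(X) = \pi_i(M(X))\ , \qquad
  K_i^{\Pb,{\rm an}}(X) = KK_{-i}(\Gamma(X), D)\ .
\]
\end{definition}

A morphism induces $g \colon M(X) \to M(X')$ and
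$r \colon \Gamma(X') \to \Gamma(X)$ by
\[
  g(x,\varphi) = (\kappa(x), (\hat\kappa^-_x \otimes \id) \circ \varphi)\ ,
  \qquad r(a)(x) = \hat\kappa_x^{-1}(a(\kappa(x)))\ .
\]
Let $\nu^Q = \nu \otimes \nu \colon \C \to Q$ and $q = \nu^Q(1)$. The
projection $x \mapsto \rho_x(q)$ defines a class $[\rho]$ in
$K_0(C(X) \otimes Q) \cong K_0(C(X) \otimes D)$, which acts on the analytic
groups by the cap product. Explicitly, define
$m_\rho \colon \Gamma(X) \to Q \otimes \Gamma(X)$ by
$m_\rho(a)(x) = \rho_x(q) \otimes a(x)$. If $L$ has $D$ as a tensor factor
and $y \in KK(\Gamma(X),L)$, then by Lem.~\ref{lem:absorb}(a) the class
$[\rho] \cap y \in KK(\Gamma(X),L)$ is determined by
\begin{equation} \label{eqn:cap}
  (\nu^Q \otimes 1_L) \circ ([\rho] \cap y)
  = (1_Q \otimes y) \circ m_\rho\ .
\end{equation}
This operation commutes with $KK$-morphisms in the variable $L$. The
morphism $X \to X'$ acts on the topological groups by $g_*$, and on the
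analytic groups by $y \mapsto r^*([\rho] \cap y)$. If it preserves the
trivializations, i.e.\ if $\rho = \id$, the latter map is just $r^*$.

\begin{remark} \label{rem:rho}
The action of $\rho$ is not spelled out in \cite{Pen}, but no natural
isomorphism can exist if it is ignored. Take $X = X'$ to be a point,
$D = M_{2^\infty}$ and $\hat\kappa = \id$, and let $\hat\kappa^-$ be an
automorphism of $A$ that multiplies $K_0(A) = \Z[1/2]$ by $2$. With $\rho$
defined by \eqref{eqn:morphism} this is a morphism for which $r^*$ is the
identity, whereas $g_*$ is multiplication by $2$.
\end{remark}

\subsection{Pairings of spectra with $C^*$-algebras}

We first write the analytic groups as a colimit of the same shape as
$\pi_i$. Let $L_{m,n} = C_0(\R^m) \otimes Q \otimes W_n$. Identify
$L_{m,n} \otimes C_0(\R) \otimes W_1$ with $L_{m+1,n+1}$ by putting the new
coordinate and the new factor $W_1$ last. By (F2) and
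Lem.~\ref{lem:absorb}(a), the class
$1 \otimes [\eta] \in KK(L_{m,n}, L_{m+1,n+1})$ is invertible. Let
\[
  h_i(B) = \colim_n KK(B, L_{n+i,n})\ ,
\]
where the colimit is taken along the isomorphisms
$y \mapsto y \otimes [\eta]$. By the same two facts, $L_{n+i,n}$ is
$KK$-equivalent to $D$ for even $i$ and to $SD$ for odd $i$. For each $i$ we
fix one such equivalence at one stage $n$. This identifies $h_i(B)$ with
$KK_{-i}(B,D)$, naturally in $B$.

\begin{definition} \label{def:pairing}
Let $E$ be a spectrum and $B$ a trivially graded $C^*$-algebra. A
\emph{pairing} $(E,B)$ is a sequence of pointed continuous maps
\[
  E_n \to \homgr(B \otimes \Shat, Q \otimes W_n)\ , \qquad
  z \mapsto \pair{z}\ ,
\]
such that $\pair{\sigma(z \wedge t)} = \pair{z} * \eta_t$. A \emph{morphism}
$(g,r) \colon (E',B') \to (E,B)$ consists of a map of spectra
$g \colon E' \to E$ and a homomorphism $r \colon B \to B'$ with
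$\pair{g(z)} = \pair{z} \circ (r \otimes \id)$.
\end{definition}

A pairing turns a pointed map $u \colon S^m \to E_n$ into a homomorphism
$\hat u \colon B \otimes \Shat \to L_{m,n}$, whose value at $w \in \R^m$ is
$\pair{u(w)}$. The class $[\hat u]$ depends only on the homotopy class of
$u$. It is additive for $m \geq 1$, because the sum of $u$ and $v$ gives
$j_1 \hat u + j_2 \hat v$, where $j_1$ and $j_2$ compress $\R^m$ into two
disjoint half-spaces. These two endomorphisms of $L_{m,n}$ have orthogonal
images and are homotopic to the identity. The stabilization
$\sigma \circ (u \wedge \id_{S^1})$ gives $\hat u * \eta$, whose class is
$[\hat u] \otimes [\eta]$ by (F1). We obtain homomorphisms
\[
  \Phi \colon \pi_i(E) \to h_i(B)\ , \qquad [u] \mapsto [\hat u]\ .
\]
By construction $\Phi \circ g_* = r^* \circ \Phi$ for every morphism
$(g,r)$, and $\Phi$ does not change under a continuous deformation of the
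pairing. We call a pairing \emph{perfect} if $\Phi$ is bijective for all
$i \in \Z$.

\begin{lemma} \label{lem:point}
For every $\theta \in \Aut(Q)$ the pairing $(F,A)$ given by
$\pair{\varphi} = (\theta \otimes \id_{W_n}) \circ (\id_A \otimes \varphi)$
is perfect.
\end{lemma}

\begin{proof}
Let $m,n \geq 1$ and $B = C_0(\R^m) \otimes A \otimes W_n$. The map
$[u] \mapsto [\hat u]$ is the composite
\[
  \pi_m(F_n) = \pi_0 \homgr(\Shat,B) \to KK(\C,B)
  \xrightarrow{1_A \otimes -} KK(A, A \otimes B)
  \xrightarrow{\theta_*} KK(A, L_{m,n})\ .
\]
The first arrow is bijective by (F3) and the second by
Lem.~\ref{lem:absorb}(b). The third is induced by an isomorphism of
algebras.
\end{proof}

The \emph{suspension} of a pairing $(E,B)$ is the pairing $(\Sigma E, SB)$
with $\pair{t \wedge z} = \pair{z} \circ (\ev_t \otimes \id)$. The
\emph{cone} of a morphism $(g,r) \colon (E',B') \to (E,B)$ is the pairing
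$(\Cone(g), \Cone(r))$ given by
\begin{align*}
  \pair{z}((b,\gamma) \otimes f) &= \pair{z}(b \otimes f)
     && \text{for } z \in E_n\ ,\\
  \pair{t \wedge z'}((b,\gamma) \otimes f) &= \pair{z'}(\gamma(t) \otimes f)
     && \text{for } t \in I,\ z' \in E'_n\ .
\end{align*}
The second formula vanishes for $t = 0$. For $t = 1$ it agrees with the
first one at $z = g(z')$, since $\gamma(1) = r(b)$.

\begin{lemma} \label{lem:cone}
\begin{enumerate}[(a)]
\item The suspension of a perfect pairing is perfect.
\item Let $(g,r) \colon (E',B') \to (E,B)$ be a morphism. If $(E',B')$ and
the cone of $(g,r)$ are perfect, then so is $(E,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u \colon S^m \to E_n$, the homomorphism associated to
$\id_{S^1} \wedge u$ is
$\id_{C_0(\R)} \otimes \hat u \colon SB \otimes \Shat \to SL_{m,n} = L_{m+1,n}$.
Here the new coordinate comes first, so suspension commutes with the maps in
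the colimits. Thus $\Phi$ intertwines the isomorphism
$\pi_i(E) \cong \pi_{i+1}(\Sigma E)$ of (F5) with the isomorphism
$h_i(B) \cong h_{i+1}(SB)$ of (F2). This proves (a).

By the defining formulas, the maps in (F4) and (F5) form morphisms of
pairings
\[
  (E',B') \to (E,B) \to (\Cone(g),\Cone(r)) \to (\Sigma E',SB')
  \to (\Sigma E,SB)\ .
\]
Apply $\Phi$ and splice the resulting exact sequences by means of the
suspension isomorphisms. This yields a map from the long exact sequence of
$g$ in $\pi_*$ to that of $r$ in $h_*$, and (b) follows from the five lemma.
\end{proof}

\subsection{Comparison of the two theories}

For an object $X$ of $\CW$ we define the \emph{evaluation pairing}
$(M(X), \Gamma(X))$ by
\begin{equation} \label{eqn:evaluation}
  \pair{x,\varphi}(a \otimes f)
  = (\tau_x \otimes \id_{W_n})(a(x) \otimes \varphi(f))\ ,
  \qquad a \in \Gamma(X),\ f \in \Shat\ .
\end{equation}
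Local trivializations show that the right hand side is continuous in
$(x,\varphi)$. Since $*$-homomorphisms are contractive, this gives
point-norm continuity. It vanishes for $\varphi = 0$, so it descends to
$M_n(X)$. Finally, we have
$\pair{x, \varphi * \eta_t} = \pair{x,\varphi} * \eta_t$, because $\tau_x$
does not act on $W_{n+1}$. We write $\Phi_\tau$ for the associated map
$\Phi$.

\begin{theorem} \label{thm:main}
Let $D$ be any strongly self-absorbing $C^*$-algebra. The evaluation pairing
induces a natural isomorphism
\[
  \Phi_\tau \colon K_*^{\Pb^-,{\rm top}}(X) \longrightarrow
  K_*^{\Pb,{\rm an}}(X)
\]
of functors from $\CW$ to graded abelian groups.
\end{theorem}

\begin{proof}
\emph{Bijectivity.} We use induction on the number of cells, the case
$X = \emptyset$ being trivial. Let $Y \subset X$ be the complement of an
open cell of top dimension $k$, with characteristic map
$\chi \colon I^k \to X$. Inclusion and restriction give a morphism
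\[
  (g,r) \colon (M(Y), \Gamma(Y)) \to (M(X), \Gamma(X))\ .
\]
By Lem.~\ref{lem:cone}(b) it suffices to show that its cone is perfect.
Choose trivializations of $\chi^*\cA$ and $\chi^*\cA^-$. They turn
$\chi^*\tau$ into a continuous map $\theta \colon I^k \to \Aut(Q)$.

The surjection $Y \amalg I^k \to X$ is proper. Its pullback
$\cF_n(Y) \amalg (I^k \times F_n) \to \cF_n(X)$ is therefore a closed
surjection, hence a quotient map. Collapsing the zero sections, we find that
$M_n(X)$ is obtained from $M_n(Y)$ by attaching $I^k_+ \wedge F_n$ along
$\partial I^k_+ \wedge F_n$, compatibly with the structure maps. So $g$ is a
pointed cofibration in each level, and the collapse map
\[
  \Cone(g) \to M(X)/M(Y) = \Sigma^k F
\]
is a homotopy equivalence in each level.

On the analytic side, $r$ is surjective with kernel
$C_0((0,1)^k) \otimes A = S^kA$. The algebra $\Gamma(Y)$ is an iterated
extension of algebras of this form, so it is nuclear. By (F4) the inclusion
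$S^kA \to \Cone(r)$ is a $KK$-equivalence.

A section in $\ker(r)$ pairs to zero with all points of $M(Y)$ and of
$I \wedge M(Y)$. Hence the collapse map and the inclusion form a morphism
from the cone of $(g,r)$ to the pairing $(\Sigma^k F, S^kA)$ given by
\[
  \pair{v \wedge \varphi}(a \otimes f)
  = (\theta_v \otimes \id_{W_n})(a(v) \otimes \varphi(f))\ ,
  \qquad v \in I^k\ .
\]
This morphism induces isomorphisms on $\pi_*$ and on $h_*$, so it remains to
see that the last pairing is perfect. Replacing $\theta_v$ by $\theta_{tv}$,
$t \in I$, deforms it into the $k$-fold suspension of the pairing of
Lem.~\ref{lem:point} for $\theta_0$. That suspension is perfect by
Lem.~\ref{lem:point} and Lem.~\ref{lem:cone}(a).

\smallskip
\emph{Naturality.} Consider a morphism $X \to X'$ in $\CW$, with $g$, $r$
and $\rho$ as in Section~\ref{sec:theories}. By \eqref{eqn:morphism} and
\eqref{eqn:evaluation}, $(g,r)$ is a morphism from the evaluation pairing
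for the trivialization $\rho\tau$ to the one for $\tau'$. Thus
$\Phi_{\tau'} \circ g_* = r^* \circ \Phi_{\rho\tau}$. This finishes the
proof if $\rho = \id$. In general we still have to show that
$\Phi_{\rho\tau} = [\rho] \cap \Phi_\tau$.

Let $u \colon S^m \to M_n(X)$ be a pointed map. By \eqref{eqn:cap} we must
compare $(1_Q \otimes \Phi_\tau[u]) \circ m_\rho$ with
$(\nu^Q \otimes 1) \circ \Phi_{\rho\tau}[u]$. Write $b \in Q \otimes W_n$
for the right hand side of \eqref{eqn:evaluation}. The two classes come from
the homomorphisms $\Gamma(X) \otimes \Shat \to Q \otimes L_{m,n}$ which, at
a point $w$ with $u(w) = (x,\varphi)$, send $a \otimes f$ to
\[
  \rho_x(q) \otimes b \qquad \text{and} \qquad
  q \otimes (\rho_x \otimes \id_{W_n})(b)\ ,
\]
respectively. The flip of $Q \otimes Q$ is the tensor product of an
automorphism of $D^{\otimes 4} \cong D$ and one of
$\K^{\otimes 4} \cong \K$. Both $\Aut(D)$ \cite[Thm.~2.3]{DP1} and
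$\Aut(\K)$ are path connected, so there is a path $\alpha_t$ in
$\Aut(Q \otimes Q)$ from the identity to the flip. The expression
\[
  \bigl( (\alpha_t \circ (\rho_x \otimes \id_Q) \circ \alpha_t^{-1})
  \otimes \id_{W_n} \bigr)(q \otimes b)
\]
is continuous in $(t,x,\varphi)$ and vanishes for $\varphi = 0$. It defines
a homotopy between the two homomorphisms.
\end{proof}

\begin{remark}
In \cite{Pen} the UCT serves to ensure $K_1(D) = 0$, so that the
coefficients need only be compared in even degrees. Lem.~\ref{lem:point}
treats all degrees at once, which is why the hypothesis disappears.
\end{remark}

\begin{remark}
Permuting the factors of $W_n$ makes $F$ and $M(X)$ symmetric spectra, and
the groups $\pi_i(M(X))$ used here agree with the derived homotopy groups.
Indeed, the homotopy groups of $F$ stabilize, by Rem.~\ref{rem:cohomology}
applied to a point, so $F$ is semistable \cite[Ex.~4.2]{Sch}. Semistability
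is preserved by suspensions and levelwise equivalences, and it has the
two-out-of-three property for mapping cone sequences \cite[Sec.~4]{Sch}. The
induction above therefore shows that $M(X)$ is semistable.
\end{remark}

\end{document}
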